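# Polynomial denominators in Seymour's dyadic conjecture, and a lattice theorem for box-TDI polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the integer points of an integral box-TDI polyhedron affinely generate a lattice containing twice every integer vector parallel to the polyhedron. This is an analogue of Lovász's matching lattice theorem, and the factor 2 is best possible. We prove the same for cube-ideal polytopes. A rounding theorem then converts lattice statements into nonnegative decompositions with polynomially bounded denominators. Seymour's dyadic conjecture follows for every ideal clutter such that it or its blocker has a box-TDI covering polyhedron. The denominators are $O(n^5)$ for these clutters (which include dijoins), for $T$-joins, and for all ideal clutters with covering number two. The generalized Berge–Fulkerson conjecture also holds with polynomial multiplicity.

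## 1. Introduction

Let $\mathcal C$ be a nontrivial clutter on $n$ elements, with blocker $b(\mathcal C)$. We identify sets with their incidence vectors. The clutter is *ideal* if
$$P(\mathcal C)=\{x\ge 0: x(C)\ge 1\text{ for all }C\in\mathcal C\}$$
is integral. For $w\in\mathbb Z^n_+$, a *packing* is a vector $y\in\mathbb R_+^{\mathcal C}$ with $\sum y_C\,C\le w$. It is *optimal* if it maximizes $\sum y_C$. Let $\tau(w)$ be the minimum weight of a cover.

Seymour conjectured in 1975 that an ideal clutter always has an optimal packing whose denominators are powers of two. He also asked whether denominator 4 suffices [15, §79.3e].

The *Local Dyadic Conjecture* of Alghasi, Guenin and Tunçel [7] replaces idealness by the following hypothesis.

> **(L)** Every element lies in a minimum-weight cover, and some $w$-minimizing vertex of $P(\mathcal C)$ is an *integral corner*: it and all adjacent vertices are integral.

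### Previous results

Denominator at most 2 suffices for dicuts, $T$-cuts and ideal clutters of odd cycles (see [7]). Dyadic optimal packings are also known to exist:

- for ideal clutters with $\tau(w)=2$ (Abdi, Cornuéjols, Guenin and Tunçel [2]);
- for $T$-joins (Abdi, Cornuéjols and Palion [5]);
- for dijoins (Guenin and Hwang [10]);
- under restrictions on the intersection sizes of members and minimal covers (Guenin and Tunçel [11]).

To my knowledge, no subexponential bound on the denominators was known in any of the first three cases, even allowing non-dyadic denominators. The local conjecture was proved in [7] for binary clutters whose corner has small degeneracy.

On the lattice side, the model result is Lovász's theorem on perfect matchings [14]. Abdi, Cornuéjols, Liu and Silina [4] treated the faces that arise from unweighted dijoins. The work of Hörsch, Imolay, Mizutani, Oki and Schwarcz [12] implies that the lattice of common bases of two matroids has index a power of two.

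### New results

**Theorem 1.** Suppose that $\mathcal C$ is ideal or that $(\mathcal C,w)$ satisfies (L). Let $N\ge 8n^5$ be even. There is a $\frac1N$-integral optimal packing in each of the following cases:

1. $P(\mathcal C)$ or $P(b(\mathcal C))$ is a box-TDI polyhedron;
2. $\tau(w)\le 2$;
3. $\mathcal C$ is the clutter of minimal $T$-joins of a graph, and $4\mid N$.

In particular, $N$ can be taken to be a power of two below $16n^5$.

Case 1 is a new case of Seymour's conjecture. It includes weighted dijoins and the blocker of every box-Mengerian clutter. Cases 1 and 2 prove the local conjecture with no assumption of binarity or bounded degeneracy.

Case 1 comes from a general theorem. The *components* of a subspace $L\subseteq\mathbb R^n$ are the summands in its finest direct-sum decomposition into nonzero subspaces with disjoint supports.

**Theorem 2.** Let $P\subseteq\mathbb R^n$ be an integral box-TDI polyhedron, and let $L$ be the linear space parallel to its affine hull.

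1. The differences of integer points of $P$ generate a lattice containing $2(L\cap\mathbb Z^n)$. If $L$ has at most two components, they generate $L\cap\mathbb Z^n$.
2. If $k$ is a positive integer, $w\in kP\cap\mathbb Z^n$, and $N\ge4n^5$ is even, then $Nw$ is a sum of $Nk$ integer points of $P$.

This applies to matroid intersection, submodular flows and lattice polyhedra [15, Chapters 41 and 60]. The box-TDI tetrahedron $\operatorname{conv}\{000,011,101,110\}$ shows that the factor 2, the bound of two components, and the evenness of $N$ are all needed.

An *$r$-graph* is an $r$-regular multigraph in which at least $r$ edges leave every odd set of vertices.

**Theorem 3.** For every $r$-graph with $n$ edges and every even $N\ge4n^5$, there is a list of $Nr$ perfect matchings covering each edge exactly $N$ times.

The generalized Berge–Fulkerson conjecture [16] predicts this for $N=2$. We do not prove the dyadic conjecture for all ideal clutters, and we do not obtain constant denominators.

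Sections 3–5 prove the lattice statements. The idea of studying such lattices one facet at a time comes from [7, 11]. Section 6 removes negative coefficients by an argument in the spirit of the absorption method.

## 2. Notation

For a subspace $L$, put $L_{\mathbb Z}=L\cap\mathbb Z^n$. For an integral polytope $F$, let $L(F)$ be the linear space parallel to it, and let $\Lambda(F)$ be the lattice generated by differences of its integer points. Put
$$\operatorname{Tor}(F)=L(F)_{\mathbb Z}/\Lambda(F).$$

Write $\hat v=(v,1)$. Let $\hat\Lambda(F)$ and $\operatorname{cone}(F)$ be the lattice and the cone generated by the vectors $\hat v$, for $v\in F\cap\mathbb Z^n$. Then
$$\operatorname{Tor}(F)\cong\bigl(\mathbb Z^{n+1}\cap\operatorname{span}\hat\Lambda(F)\bigr)/\hat\Lambda(F).$$
Every class has a representative $(w,k)$ with $k>0$ and $w/k\in\operatorname{relint}F$: add a large multiple of $\sum\hat v$.

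A *flag* of $F$ is a chain of faces $G_0\subset\dots\subset G_d=F$ with $\dim G_j=j$.

## 3. The lattice of a box-TDI polyhedron

A subspace is *regular* if it is the kernel of a totally unimodular matrix. Regularity is preserved by taking orthogonal complements, changing signs of coordinates, and intersecting with coordinate hyperplanes.

We use the theorem of Chervet, Grappe and Robert [8]: a rational polyhedron is box-TDI if and only if the linear space parallel to each face is regular. Moreover, the intersection of an integral box-TDI polyhedron with an integral box is integral and box-TDI.

Let $M(L)$ be the matroid of the nonzero coordinate functionals $x_i|_L$. Its connected components are the supports of the components of $L$. Call $L$ *connected* if it has exactly one component.

An *elementary vector* of a regular space $L$ is a nonzero vector of minimal support, scaled to have entries in $\{0,\pm1\}$. If $I$ is a basis of $M(L)$, the dual basis $(z_i)_{i\in I}$ of $L$ consists of elementary vectors and generates $L_{\mathbb Z}$. Every elementary vector belongs, up to sign, to such a basis.

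Kernels of functionals on $L$ are always taken inside $L$.

**Lemma 4.** Let $L$ be regular, and let $h,h'$ be nonzero linear functionals on $L$.

(a) If $h(L_{\mathbb Z})=\mathbb Z$ and $\ker h$ is regular, then $h(z)\in\{0,\pm1\}$ for every elementary $z$.

(b) If $L$ is connected and $|h(z)|=|h'(z)|$ for every elementary $z$, then $h=\pm h'$.

(c) Suppose $h$ is nonzero on exactly the components $L_1,\dots,L_j$, where $j\ge2$. Then the components of $\ker h$ are $(L_1\oplus\dots\oplus L_j)\cap\ker h$ and the other components of $L$.

(d) Suppose $L$ is connected, $\ker h$ has at least three components, and $h'$ is nonzero on at least two of them. Then $\ker h'$ is connected.

*Proof.* (a) Take a dual basis $(z_i)$ as above. If $h(z_i)$ and $h(z_j)$ are nonzero with $i\ne j$, then $h(z_j)z_i-h(z_i)z_j$ has minimal support in $\ker h$. Hence $|h(z_i)|=|h(z_j)|$. These values have greatest common divisor 1, which proves (a).

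For the other parts, recall that any two elements of a connected matroid lie in a common circuit and in a common cocircuit. Adjoining a nonzero vector in the span preserves connectivity.

(b) If $h+h'$ and $h-h'$ are both nonzero, adjoin them to $M(L)$ and take a cocircuit containing both. The complementary hyperplane is spanned by coordinate functionals. The elementary vector $z$ that it annihilates has $h(z)^2\ne h'(z)^2$, a contradiction.

Adjoining $h$ and taking a circuit gives the following fact.

> $(*)$ If $L$ is connected and $e$ is an element of $M(L)$, then $h=\sum_{f\in S_e}c_fx_f$ for some independent set $S_e\ni e$, with all $c_f\ne0$.

(c) Take elements $e,e'$ in the supports of two different spaces among $L_1,\dots,L_j$. Apply $(*)$ in each of $L_1,\dots,L_j$, so that $e$ and $e'$ both occur. The union of the resulting sets is independent in $M(L)$ and is a circuit of $M(\ker h)$. Thus the supports of $L_1,\dots,L_j$ merge into one component. The other components are unchanged.

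(d) Let $E_1,\dots,E_k$ be the supports of the components of $\ker h$, numbered so that $h'$ is nonzero on the first two. Let $E_0$ consist of the remaining elements of $M(L)$; these are multiples of $h$.

For $e\in E_i$, the set $S_e$ of $(*)$ becomes minimally dependent on $\ker h$, so $S_e\subseteq E_i$.

Take $e\in E_3$ and $e'\in E_i$ with $i\ne3$. Restricting to $\ker h$ shows that every dependency on $S_e\cup S_{e'}$ is a multiple of the difference of the two expressions for $h$. So $S_e\cup S_{e'}$ is a circuit of $M(L)$.

The functionals in this circuit all vanish on the first component of $\ker h$, or all vanish on the second. Their span therefore does not contain $h'$, and they remain a circuit in $M(\ker h')$. Hence each element of $E_3$ shares a circuit of $M(\ker h')$ with each element outside $E_3$. ∎

Call a polyhedral cone $K\subseteq\mathbb R^n_+$ *admissible* if each of its faces spans a regular space. Put $L=\operatorname{span}K$. The *normal* of a facet is the functional $h$ on $L$ that vanishes on the facet, is nonnegative on $K$, and satisfies $h(L_{\mathbb Z})=\mathbb Z$. Lemma 4(a) applies to every normal. Since $K$ is pointed, no nonzero vector of $L$ is annihilated by all normals.

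**Proposition 5.** Let $K$ be admissible. Let $\theta$ be a homomorphism from $L_{\mathbb Z}$ to an abelian group that vanishes on the integer points of the extreme rays of $K$.

1. If $\theta\ne0$, then $\theta$ is nonzero on at least three components of $L$.
2. $2\theta=0$.

*Proof of 1.* Take a counterexample of minimum dimension. Call a component of the span of a face *active* if $\theta$ is nonzero on its integer points. Call a face *null* if it has no active component. Then $K$ has one or two active components, and every proper face is null or has at least three.

If $h$ is the normal of a null facet, then $\theta(z)=h(z)a$ for a fixed group element $a\ne0$. By Lemma 4(a), for elementary $z$,
$$|h(z)|=\begin{cases}1&\text{if }\theta(z)\ne0,\\0&\text{if }\theta(z)=0.\end{cases}\tag{1}$$
In particular, $h$ vanishes on the inactive components.

A non-null facet has more active components than $K$. By Lemma 4(c), its normal is nonzero on only one component of $L$, and that component must be active.

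Thus every normal vanishes on every inactive component, so $L$ has no inactive components. Two cases remain.

*Case A: $L$ has two components $L_1,L_2$.* By (1) and Lemma 4(b), there are functionals $g_i$ on $L_i$ such that every null facet has a normal of the form $\pm g_1\pm g_2$. (Take $g_i=0$ if there is no null facet.)

Choose $u=u_1+u_2\in\operatorname{relint}K$ with $u_i\in L_i$. By symmetry, assume $|g_1(u_1)|\ge|g_2(u_2)|$. The normal of a null facet is positive at $u$, and hence at $u_1$. The normal of a non-null facet is positive at $u_1$ or vanishes on $L_1$.

It follows that $K\cap L_1$ spans $L_1$. Since $K\subseteq\mathbb R_+^n$, this set is a face of $K$, obtained by setting coordinates to zero. It is a proper face with exactly one active component, a contradiction.

*Case B: $L$ is connected.* By (1) and Lemma 4(b), there is at most one null facet. Call its normal $g$ if it exists. Since $\theta\ne0$, we have $\dim K\ge2$, so there is a non-null facet $G$.

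Let $L_1,\dots,L_k$ be the components of $\operatorname{span}G$. At least three are active. Every other non-null facet also has a disconnected span. By Lemma 4(d), its normal is nonzero on at most one $L_i$.

Choose $u=\sum u_i\in\operatorname{relint}G$ with $u_i\in L_i$. All normals except that of $G$ are positive at $u$. Choose $i$ with $g(u_i)>0$, or any $i$ if $g$ does not exist. Choose an active $L_j$ with $j\ne i$.

For small $\varepsilon>0$, every normal either vanishes on $L_i\oplus L_j$ or is positive at $u_i+\varepsilon u_j$. Therefore $G\cap(L_i\oplus L_j)$ spans $L_i\oplus L_j$. This is a proper face of $K$ with one or two active components, a contradiction.

*Proof of 2.* Suppose $2\theta\ne0$. Replace $K$ by a minimal face on whose span $2\theta$ is nonzero. For each normal $h$ we then have $2\theta(z)=h(z)b_h$, with $b_h\ne0$.

For each elementary $z$, some normal takes the value $\pm1$ at $z$, so $2\theta(z)\neq0$. Consequently *every* normal takes the value $\pm1$ at *every* elementary vector.

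By part 1, $L$ has at least three components. Each normal is nonzero on all of them, so every facet has a connected span by Lemma 4(c). By part 1 again, $\theta$ vanishes on the integer points of that span. Hence $\theta(z)=h(z)a_h$ for some $a_h$.

Take two non-proportional normals $h,h'$. They agree on some elementary vector and are opposite on another. Thus $a_h=a_{h'}$ and $a_h=-a_{h'}$. This gives $2\theta=0$, a contradiction. ∎

**Corollary 6.** Let $F$ be a box-TDI $0/1$ polytope. Then $2\operatorname{Tor}(F)=0$, and $\operatorname{Tor}(F)=0$ if $L(F)$ has at most two components. The facets of $F$ can be defined with coefficients in $\{0,\pm1\}$.

*Proof.* Complement coordinates so that $0$ is a vertex. The tangent cone at $0$ is admissible, and the primitive vectors on its extreme rays are vertices of $F$. Apply Proposition 5 to the quotient map onto $\operatorname{Tor}(F)$. For the last assertion, write a normal as $h=\sum_{i\in I}h(z_i)x_i$ and use Lemma 4(a). ∎

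The hypothesis $K\subseteq\mathbb R^n_+$ is essential in Proposition 5. The columns of a $4\times4$ Hadamard matrix generate a cone whose faces all span regular spaces, but the quotient of $\mathbb Z^4$ by their lattice has an element of order 4 (compare [9]).

## 4. The lattice of a cube-ideal polytope

A *literal* is a function $x_i$ or $1-x_i$. A *clause* is an inequality stating that a sum of literals in distinct variables is at least 1. A nonempty polytope is *cube-ideal* [3] if it is integral and is defined by clauses and the bounds $0\le x\le1$. Making a bound or a two-literal clause tight preserves this property, since the reverse inequality is a clause.

**Proposition 7.** If $F$ is cube-ideal, then $2\operatorname{Tor}(F)=0$. Moreover, $F$ has a flag in which every face $G$ satisfies $4\operatorname{Tor}(G)=0$.

The inscribed box used below appears in [1], and binary projective geometries arise in a related way in [6].

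*Proof.* We use induction on dimension; dimension zero is trivial.

We may complement a coordinate, delete a constant coordinate, or delete one of two equal coordinates. These operations preserve the faces and their lattices. They also preserve cube-idealness: if a substitution repeats a literal in a clause, removing the repetition gives a stronger inequality that still holds at every vertex.

So assume that no coordinate is constant and that no two are equal or complementary. There is then no one-literal clause, so $\frac12\mathbf 1\in F$. Only two-literal clauses can be tight at this point, and none is tight throughout $F$. Hence $F$ is full-dimensional.

Suppose a bound or a two-literal clause defines a facet $G$. Its slack is 1 at every vertex outside $G$, so $\mathbb Z^n=L(G)_{\mathbb Z}+\Lambda(F)$. Both assertions follow by induction.

We may therefore assume that every facet is a clause with at least three literals. Then
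$$[\tfrac13,\tfrac23]^n\subseteq F.\tag{2}$$

Put $F_{\ell,a}=F\cap\{x_\ell=a\}$ for $a\in\{0,1\}$. By (2), no two-literal clause is valid for $F$. So no coordinate other than $x_\ell$ is constant on $F_{\ell,a}$.

Partition the other coordinates into *$(\ell,a)$-classes*, two coordinates being equivalent if they are equal or complementary on $F_{\ell,a}$. By the full-dimensionality argument above, $L(F_{\ell,a})$ is spanned by one signed incidence vector for each class.

Fix $\ell$. Complement coordinates so that those in each $(\ell,0)$-class are equal on $F_{\ell,0}$. Let $K_1,\dots,K_r$ be the $(\ell,0)$-classes of size at least two.

> **Claim.** Every $0/1$ vector $\pi$ on $K_1\cup\dots\cup K_r$ that is nonconstant on each $K_s$ extends to a vertex of $F_{\ell,1}$.

By (2), some $y\in F$ has $y_\ell=\frac13$ and $y_i=(1+\pi_i)/3$ on these classes. For $i,j$ in the same class, $x_i-x_j\le x_\ell$ is valid for $F$. It is tight at $y$ whenever $\pi_i=1$ and $\pi_j=0$. Write $y$ as a convex combination of vertices. One of them has $x_\ell=1$, and the tight inequalities force it to extend $\pi$. This proves the claim.

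*The first assertion.* Let $e_i$ be the unit vectors, and put $O=\{i:2e_i\notin\Lambda(F)\}$. Suppose $O\ne\emptyset$. By induction, twice the signed incidence vector of each class lies in $\Lambda(F)$. So no class contains exactly one element of $O$.

Take $i\in O$ and $\ell\ne i$. Choose another $j\in O$ in the $(\ell,1)$-class of $i$. Both $i$ and $j$ lie in $(\ell,0)$-classes of size at least two. Unless $\{i,j\}$ is itself such a class, the claim gives vertices of $F_{\ell,1}$ with both parities of $x_i+x_j$. This is impossible, so $\{i,j\}$ is an $(\ell,0)$-class.

The parity of $x_i+x_j$ is therefore constant on the vertices of each of $F_{\ell,0}$ and $F_{\ell,1}$. It is not constant on all vertices of $F$. Hence
$$x_i+x_j+x_\ell\text{ is constant modulo 2 on the vertices of }F.\tag{3}$$

We have also shown that $O\setminus\{\ell\}$ is a union of two-element classes for every $\ell$. So it always has even size, which forces $O=\{1,\dots,n\}$.

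Regard the coordinates as $\mathbb F_2$-valued functions on the vertices, modulo constants. By (3), they are exactly the nonzero elements of a vector space. There are three possibilities.

- If $n=1$, then $F$ is the unit segment and $O=\emptyset$.
- If $n=3$, then $F$ is a parity tetrahedron, and again $O=\emptyset$.
- If $n\ge7$, choose a three-dimensional subspace. After complementing, its seven coordinates are $1+\lambda$ modulo 2, where $\lambda$ runs through the nonzero linear forms in three bits. At least three of them equal 1 at each vertex. This contradicts $\frac13\mathbf 1\in F$.

Thus $O=\emptyset$, that is, $2\operatorname{Tor}(F)=0$.

*The flag.* Keep the notation of the claim. By induction, $F_{\ell,0}$ has a suitable flag. It suffices to show that $4\operatorname{Tor}(G)=0$ for every face $G\supsetneq F_{\ell,0}$.

Consider the map
$$q(x)=(x_\ell,\;x|_{K_1},\dots,x|_{K_r})\in\mathbb R\oplus\bigoplus_s\mathbb R^{K_s}/\mathbb R\mathbf 1.$$
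Its kernel is $L(F_{\ell,0})$. Let $Z_s$ be the image of $[0,1]^{K_s}$ in $\mathbb R^{K_s}/\mathbb R\mathbf 1$. A functional on this quotient has coefficient sum zero. So each proper face of $Z_s$ is the image of a subcube with some coordinate fixed at 0 and another fixed at 1.

By the claim, $q(F)$ is the pyramid with apex $0$ over $\{1\}\times\prod Z_s$. The face $G$ is the preimage in $F$ of the pyramid over $\{1\}\times\prod Z'_s$, for some faces $Z'_s$ of $Z_s$.

For each $s$, the images of the unit vectors $e_i$ of the unfixed coordinates generate all points of $\mathbb Z^{K_s}/\mathbb Z\mathbf 1$ parallel to $Z'_s$. Each such $e_i$ is a difference of two nonconstant $0/1$ vectors mapping into $Z_s'$, unless $K_s=\{i,j\}$ and $Z'_s=Z_s$. In that case $2e_i\equiv e_i-e_j$ is such a difference.

Also, $\Lambda(G)$ contains a vector with $\ell$-th coordinate 1. The claim now gives $q(2z)\in q(\Lambda(G))$ for every $z\in L(G)_{\mathbb Z}$. Thus $2z\in\Lambda(G)+L(F_{\ell,0})_{\mathbb Z}$. Since $2\operatorname{Tor}(F_{\ell,0})=0$, we get $4z\in\Lambda(G)$. ∎

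## 5. Perfect matchings and $T$-joins

Lovász [14] proved that if an integer vector $w$ lies in the linear span of the perfect matchings of a graph, then $2w$ is an integer combination of perfect matchings. We need versions of this for faces. The reductions are standard (compare [5]), and we include them for completeness.

**Lemma 8.**

1. Every face $G$ of a perfect matching polytope satisfies $2\operatorname{Tor}(G)=0$.
2. Every bounded face $G$ of the dominant $Q$ of the $T$-joins of a graph satisfies $4\operatorname{Tor}(G)=0$.

*Proof.* In both parts, fix an integer vector $(w,k)$ with $k>0$ and $w/k\in\operatorname{relint}G$.

*Part 1.* We show $2(w,k)\in\hat\Lambda(G)$ by induction on the number of vertices. Delete the edges of weight zero. Suppose no odd set $U$ with $3\le|U|\le|V|-3$ has $w(\delta(U))=k$. By Edmonds' description [15, Chapter 25], $G$ is then the whole perfect matching polytope, and Lovász's theorem applies.

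Otherwise contract each shore of such a cut in turn. This gives weights $w^1,w^2$ on two smaller graphs. Let $G^i$ be the minimal face of the corresponding perfect matching polytope containing $w^i/k$. Write $w^i/k=\sum\lambda^i_MM$ with positive coefficients on all vertices of $G^i$. Then
$$\frac wk=\sum_{f\in\delta(U)}\ \sum_{M_1,M_2\ni f}\frac{k}{w_f}\,\lambda^1_{M_1}\lambda^2_{M_2}\,(M_1\cup M_2).$$
So all these unions are vertices of $G$.

By induction, $2w^i=\sum\mu^i_MM$ with integer coefficients on the vertices of $G^i$. For each $f\in\delta(U)$, both sums $\sum_{M\ni f}\mu^i_M$ equal $2w_f$. Hence there is an integer matrix with row sums $(\mu^1_M)_{M\ni f}$ and column sums $(\mu^2_M)_{M\ni f}$. Using the entries of these matrices as coefficients of the unions $M_1\cup M_2$ represents $2(w,k)$.

*Part 2.* Replace each edge $f$ by $2w_f$ copies. Join each $t\in T$ to a new vertex $t'$ by $2k$ edges, and let $T'$ be the set of new vertices. All degrees are even, and every $T'$-cut has at least $2k$ edges.

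By Lovász's splitting theorem [13], a vertex of a graph with even degrees can be split off completely while preserving all local edge-connectivities between other vertices. Do this at every old vertex, discarding loops.

Every $T'$-cut still has at least $2k$ edges. Indeed, a Gomory–Hu tree shows that this condition holds exactly when every class of $T'$ under the relation of being $2k$-edge-connected has even size. The resulting graph on $T'$ is therefore a $2k$-graph.

Let $\pi$ be the linear map sending each of its edges to the vector counting the original edges on the corresponding trail. For each perfect matching $M$, the odd entries of $\pi(M)$ form a $T$-join, so $\pi(M)\in Q$. Thus $\pi(\mathbf 1/2k)$ is a point of $Q$ that is at most $w/k$. Since $G$ is a bounded face, $\pi(\mathbf 1/2k)=w/k$.

Consequently $\pi$ maps every vertex of the minimal face containing $\mathbf 1/2k$ to an integer point of $G$. Apply part 1 to $(\mathbf 1,2k)$, and then apply $\pi$. This gives $4(w,k)\in\hat\Lambda(G)$. ∎

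## 6. From lattices to nonnegative decompositions

**Theorem 9.** Let $F\subseteq\mathbb R^n$ be a $0/1$ polytope whose facets can be defined with coefficients in $\{0,\pm1\}$. Let $m\ge2$, and suppose that $F$ has a flag $G_0\subset\dots\subset G_d$ with $m\operatorname{Tor}(G_j)=0$ for all $j$.

Let $(w,k)$ be integral, with $k>0$ and $w/k\in\operatorname{relint}F$. If $N\ge2mn^5$ and $N\operatorname{Tor}(F)=0$, then $Nw$ is a sum of $Nk$ vertices of $F$.

The proof sets aside a short sum of vertices that absorbs all the negative coefficients needed for exact rounding. Its length is controlled by the following lemma.

**Lemma 10.** Let $\Gamma$ be a finite abelian group with a homomorphism $\varphi:\Gamma\to\mathbb Z/b\mathbb Z$. Suppose that its kernel $A$ satisfies $mA=0$ and $|A|\le m^t$, where $m\ge2$. For any generating set, every element of $\Gamma$ is a sum of at most $m(b-1)+(m-1)t$ generators, with repetition allowed.

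*Proof.* Let $\Gamma_s$ be generated by the first $s$ generators $g_1,\dots,g_s$. Then $[\Gamma_s:\Gamma_{s-1}]=\alpha_s\beta_s$, where
$$\alpha_s=[\varphi(\Gamma_s):\varphi(\Gamma_{s-1})],\qquad\beta_s=[\Gamma_s\cap A:\Gamma_{s-1}\cap A].$$
The quotient of order $\beta_s$ embeds in the cyclic group $\Gamma_s/\Gamma_{s-1}$ and is killed by $m$. So $\beta_s\le m$, and concavity of the logarithm gives $\beta_s-1\le(m-1)\log_m\beta_s$. Also $\prod\alpha_s\le b$ and $\prod\beta_s\le m^t$.

Every element is $\sum t_sg_s$ with $0\le t_s<\alpha_s\beta_s$, and
$$\sum(\alpha_s\beta_s-1)=\sum\beta_s(\alpha_s-1)+\sum(\beta_s-1)\le m(b-1)+(m-1)t.\qquad∎$$

*Proof of Theorem 9.* We may assume $d\ge1$. Let $\mathcal H$ be the set of homogenized slack functions of the given facet inequalities. They are integer linear functionals on $\mathbb R^{n+1}$, and $0\le h(\hat v)\le n$ for every vertex $v$. For each face $G$, the inequalities $h\ge0$, $h\in\mathcal H$, define $\operatorname{cone}(G)$ within its span.

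For $j\ge1$, choose $h_j\in\mathcal H$ defining the facet $G_{j-1}$ of $G_j$. Let $v_j$ be a vertex of $G_j$ maximizing $h_j$, and put $b_j=h_j(\hat v_j)$. Then $1\le b_j\le n$. Let $v_0$ be the vertex $G_0$.

The vertices $v_0,\dots,v_j$ affinely span $G_j$. So $c_j=\hat v_0+\dots+\hat v_j$ lies in the relative interior of $\operatorname{cone}(G_j)$, and
$$h(c_j)\ge1\quad\text{for every }h\in\mathcal H\text{ not vanishing on }G_j.\tag{4}$$

Define
$$D=(2m-1)(n-1),\qquad\rho=n(D+n),\qquad r_0=0,\qquad r_j=r_{j-1}+D\hat v_j+\rho c_{j-1}.$$
Let $S$ be the monoid generated by the vectors $\hat v$, for $v$ a vertex of $F$.

> **Claim.** If $u\in\hat\Lambda(G_j)\cap\operatorname{cone}(G_j)$, then $u+r_j\in S$.

This is clear for $j=0$, so let $j\ge1$. By Carathéodory's theorem, $u$ is a nonnegative combination of at most $j+1$ vectors $\hat v$ with $v$ a vertex of $G_j$. Remove the integer parts of the coefficients. We may thus assume that the last coordinate of $u$ is at most $j$, so that $0\le h_j(u)\le nb_j$.

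Consider the group
$$\Gamma=\hat\Lambda(G_j)\big/\bigl(\hat\Lambda(G_{j-1})+\mathbb Z\hat v_j\bigr).$$
The functional $h_j$ induces a map $\Gamma\to\mathbb Z/b_j\mathbb Z$. Every element of its kernel has a representative on which $h_j$ vanishes. So the kernel is a subquotient of $\operatorname{Tor}(G_{j-1})$. It is killed by $m$ and has order at most $m^{n-1}$.

By Lemma 10,
$$u=s+q\hat v_j+t,$$
where $s$ is a sum of at most $D$ vectors $\hat v$ with $v$ a vertex of $G_j$, $q\in\mathbb Z$, and $t\in\hat\Lambda(G_{j-1})$.

Applying $h_j$ and using the maximality of $b_j$ gives $-D\le q\le n$. For every $h\in\mathcal H$ it follows that
$$h(t)=h(u)-h(s)-q\,h(\hat v_j)\ge-nD-n^2=-\rho.$$
By (4), $t+\rho c_{j-1}\in\hat\Lambda(G_{j-1})\cap\operatorname{cone}(G_{j-1})$. By induction,
$$u+r_j=s+(q+D)\hat v_j+(t+\rho c_{j-1}+r_{j-1})\in S.$$
This proves the claim.

The number of vertices in the sum $r_d$ is
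$$dD+\rho\,\frac{d(d+1)}2\le nD+n^3(D+n)\le2mn^4.$$
So $h(r_d)\le2mn^5\le N$ for every $h\in\mathcal H$. On the other hand, $h(w,k)\ge1$, because $w/k\in\operatorname{relint}F$.

Thus $u=N(w,k)-r_d$ lies in $\operatorname{cone}(F)$. It lies in $\hat\Lambda(F)$ because $N\operatorname{Tor}(F)=0$. The claim gives $N(w,k)\in S$. ∎

## 7. Proofs of the main theorems

**Proof of Theorem 2.** Some integral unit cube meets $P$ in a polytope of the same dimension as $P$. This polytope is a translate of a box-TDI $0/1$ polytope, so Corollary 6 gives part 1.

For part 2, intersect $P$ with an integral unit cube containing $w/k$, and translate the cube to $[0,1]^n$. Let $F$ be the minimal face of the intersection containing the translated point. Corollary 6 applies to every face of $F$. Now use Theorem 9 with $m=2$. ∎

**Proof of Theorem 3.** By Edmonds' theorem, $\mathbf 1/r$ lies in the perfect matching polytope, which is defined by inequalities with $0/1$ coefficients. Apply Lemma 8(1) and Theorem 9, with $m=2$, to the minimal face containing this point. ∎

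**Proof of Theorem 1.** Put $\tau=\tau(w)$. If $\mathcal C$ is ideal, decrease $w$, without changing $\tau$, until each element of positive weight lies in a minimum-weight cover. Under either hypothesis we then have this property, together with an optimal integral corner $B_0$ of $P(\mathcal C)$. The optimal packing value is $w(B_0)=\tau$, and we may assume $\tau\ge1$.

Let $K_0$ be the cone of linear objectives minimized over $P(\mathcal C)$ at $B_0$. It is generated by the members meeting $B_0$ exactly once and the unit vectors outside $B_0$. We claim that
$$\{x\in P(b(\mathcal C)):x(B_0)=1\}=\{x\in K_0:x(B_0)=1\}.\tag{5}$$

The inclusion $\supseteq$ is immediate from the generators. For the other inclusion, note that every edge of $P(\mathcal C)$ at $B_0$ has a nonnegative direction or has direction $B-B_0$ for a cover $B$. A point on the left of (5) has nonnegative inner product with all these directions, so it lies in $K_0$.

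The set (5) is therefore a face of $P(b(\mathcal C))$ whose vertices are members of $\mathcal C$. It contains $w/\tau$. Let $F$ be its minimal face containing $w/\tau$.

On $F$, each coordinate of weight zero vanishes, and each other coordinate occurs in a tight cover inequality. So $F$ is bounded. It is a $0/1$ polytope defined by inequalities with $0/1$ coefficients.

It suffices to write $Nw$ as a sum of $N\tau$ vertices of $F$. We check the hypotheses of Theorem 9 with $m=4$.

*Case 1.* If $P(b(\mathcal C))$ is box-TDI, Corollary 6 gives $2\operatorname{Tor}(G)=0$ for every face $G$ of $F$.

Suppose instead that $P(\mathcal C)$ is box-TDI. Each face of $K_0$ spans the orthogonal complement of the space parallel to a face of $P(\mathcal C)$. Hence $K_0$ is admissible. By (5), each face $G$ of $F$ generates a face of $K_0$, whose primitive ray vectors are the vertices of $G$. For $z\in L(G)_{\mathbb Z}$, Proposition 5 shows that $2z$ is an integer combination of these vertices. The coefficients sum to $2z(B_0)=0$. So again $2\operatorname{Tor}(G)=0$.

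*Case 2.* A minimum-weight cover has at most two elements of positive weight. Thus $F$ is obtained from $P(b(\mathcal C))\cap[0,1]^n$ by imposing equations of the forms $x_e=0$, $x_e=1$ and $x_e+x_f=1$. It is cube-ideal, and Proposition 7 applies.

*Case 3.* By the Edmonds–Johnson theorem [15, Chapter 29], $P(b(\mathcal C))$ is the dominant of the $T$-joins. Lemma 8(2) applies to every face of $F$.

In each case $N\operatorname{Tor}(F)=0$, so Theorem 9 gives the required packing. ∎
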